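\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spherical Means, Convexity and Stationary Sets]{Spherical Means, Convexity and Stationary Sets in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the sets of injectivity for the circular mean transform of compactly supported functions on the hyperbolic plane. The exceptional sets are the subsets of a Coxeter system of geodesics joined with a finite set. The same restriction holds for functions supported in a hemisphere. In three-dimensional hyperbolic space we prove the analogue of the Agranovsky--Quinto conjecture for convex supports. The proofs rest on a reality theorem, valid in every dimension, which comes from complex Gaussian weights and the convexity of the support function.
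\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

In this paper we study the points of a space $M$ of constant curvature from which a compactly supported function cannot be detected by spherical means. The \emph{stationary set} $S[f]$ of a function or distribution $f$ consists of the points $x$ such that $f$ has mean zero over every sphere centered at $x$. Equivalently, the solution of
\[
\partial_tu=\Delta u\ \text{ in }M\times(0,+\infty),\qquad u(0)=f,
\]
vanishes at $x$ at all times. A \emph{set of injectivity} is a set contained in no $S[f]$ with $f\ne0$ compactly supported. By duality, $E$ is a set of injectivity exactly when the continuous functions which are radial about some point of $E$ span a dense subspace of $C(M)$.

The description of these sets was asked for by Lin and Pinkus \cite{LP}, and it is the uniqueness problem of thermoacoustic tomography \cite{KK}. Call \emph{Coxeter system} the union of $N\ge1$ complete geodesics of a surface which pass through one point and form equal angles $\pi/N$ there. Agranovsky and Quinto \cite{AQ1} solved the problem in the Euclidean plane:

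\smallskip
\emph{A subset of $\R^2$ fails to be a set of injectivity if and only if it lies in the union of a Coxeter system and a finite set.}
\smallskip

They also proposed the following statement in higher dimensions:

\smallskip
\emph{If $f\neq 0$ has compact support in $\R^n$, then, apart from an algebraic set of codimension two, $S[f]$ lies in a translate of the zero set of a homogeneous harmonic polynomial.}
\smallskip

This is known when $f$ has finite support \cite{AQ2}. For convex supports the hypersurface part of $S[f]$ is ruled \cite{AK}. Agranovsky \cite{A} showed that when $n=3$ and the outer boundary of the support is analytic and strictly convex, it is a union of at most three harmonic cones, with possibly different vertices.

Less is available in curved spaces. Closed hypersurfaces are sets of injectivity in hyperbolic space \cite{ABK}, and the range of the transform with centers on a sphere is described in \cite{Ng}. We know of no classification, even in dimension two. The proof in \cite{AQ1} uses the asymptotes of the zero set of a harmonic polynomial to find two arcs of $S[f]$ with a common perpendicular. In the hyperbolic plane $S[f]$ is still algebraic, but the curve continues beyond the circle at infinity. Its visible part may then be a single arc with no such perpendicular, as happens for a horocycle.

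Here we give the classification. The \emph{circumcenter} of $f$ is the center of the smallest closed ball containing $\supp f$.

\begin{theorem}\label{T:1}
Let $f\ne0$ be a compactly supported distribution on $\Hy^2$. Then $S[f]=\Sigma\cup V$, where $V$ is finite and $\Sigma$ is either empty or a Coxeter system centered at the circumcenter of $f$. Conversely, the union of any Coxeter system and any finite set lies in $S[f]$ for some nonzero $f\in C_0^\infty(\Hy^2)$.
\end{theorem}

\begin{theorem}\label{T:2}
Let $f\ne0$ be a distribution on $\Sp^2$ supported in an open hemisphere. Then $S[f]=\Sigma\cup V$, where $V$ is finite and $\Sigma$ is either empty or a Coxeter system of great circles through the circumcenter of $f$.
\end{theorem}

Thus a curve on which all the spherical harmonic components of such an $f$ vanish is geodesic. Compare with \cite{BR}, where common nodal curves of eigenfunctions are studied on the torus. Some restriction on the support is needed in both theorems, because $S[f]=f^{-1}(0)$ when $f$ is an eigenfunction of $\Delta$, and radial eigenfunctions can vanish on circles which are not geodesics.

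Theorem \ref{T:2} is also one of the tools for the next result.

\begin{theorem}\label{T:3}
Let $f\ne0$ be a compactly supported distribution on $\Hy^3$, with circumcenter $a$. Assume that $\supp f$ contains the boundary of its convex hull; for instance, that $\supp f$ is convex or that its hull is strictly convex. Then, apart from an algebraic set of dimension at most one, $S[f]$ is a union of geodesics through $a$. Their directions lie in the zero set of a nonzero homogeneous harmonic polynomial on $T_a\Hy^3$.
\end{theorem}

Every such harmonic cone occurs, as one sees by multiplying a spherical harmonic by a radial function.

In the projective model, $S[f]$ agrees up to codimension two with the points in $M$ of a complex projective hypersurface (Lemma \ref{L:1}). We call its irreducible components the \emph{stationary hypersurfaces} of $f$. The three theorems come from the following one, which needs no assumption on the shape of the support.

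\begin{theorem}\label{T:4}
Let $n\ge2$ and let $f\ne0$ be a distribution with compact support in $\Hy^n$ or in an open hemisphere of $\Sp^n$. Let $a$ be its circumcenter and $Z$ one of its stationary hypersurfaces.
\begin{enumerate}
\item[(i)] Let $b\in M$ and let $y\ne\pm b$ be a point of $\supp f$ farthest from $b$. Then the complex line through $b$ and $y$ either lies in $Z$ or meets $Z$ only on the real geodesic segment $[b,y]$.
\item[(ii)] $Z$ passes through $a$.
\item[(iii)] If near $a$ the hypersurface $Z$ is a union of nonsingular real branches with distinct tangent hyperplanes, then $Z$ contains a complete geodesic through $a$.
\end{enumerate}
\end{theorem}

The main point is that (i) controls the \emph{complex} intersections. A non-real one would produce a family of Gaussians, concentrated at $y$, which annihilates $f$, and this is impossible at a boundary point of the support. Once all the intersections are real and lie on one side of $b$, a Taylor coefficient of the equation of $Z$ has a sign. At the circumcenter these signs cannot be balanced.

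The polynomials $Q_k$ used below and their harmonic initial term go back to \cite{LP,AQ1}. The use of analytic wave front sets to prove support theorems is from \cite{BQ}, and the mirror principle in Lemma \ref{L:3} is the curved form of a result in \cite{AQ1}. Two ideas in the proof of Theorem \ref{T:3} are borrowed from \cite{A}: to exclude cusps with harmonic polynomials, and to look at extremal rulings. We do not settle the case $n\ge3$ for arbitrary supports; see Remark \ref{R:1}.

Section \ref{S:2} contains four lemmas. Theorems \ref{T:4}, \ref{T:1} and \ref{T:2} are proved in Section \ref{S:3}, and Theorem \ref{T:3} in Section \ref{S:4}.

\section{Some Lemmas}\label{S:2}

Let $\kappa=1$ for the sphere and $\kappa=-1$ for hyperbolic space. On $\C^{n+1}$ we use the bilinear form
\[
\la x,y\ra=x_0y_0+\kappa\,(x_1y_1+\dots+x_ny_n).
\]
Then $M=\{y\in\R^{n+1}:\la y,y\ra=1\}$, with $y_0>0$ when $\kappa=-1$. The metric on $T_yM=y^\perp$ is $g=\kappa\la\cdot,\cdot\ra$, and $\la x,y\ra$ is the cosine or the hyperbolic cosine of $d(x,y)$. In particular,
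\begin{equation}\label{E:strict}
\kappa\la y,y'\ra<\kappa,\quad\text{when }y\ne y'\text{ are in }M.
\end{equation}
The \emph{chart centered at} $b\in M$ is obtained by moving $b$ to $e_0$ with an isometry and projecting centrally onto $\{x_0=1\}\cong\R^n$. In it geodesics are straight lines, and the isometries fixing $b$ are orthogonal maps.

Throughout, $f$ is as in Theorem \ref{T:4}, $K=\supp f$, and the action of $f$ is written as an integral. Set
\[
Q_k(\zeta)=\int_Mf(y)\la\zeta,y\ra^k\,dy,\qquad \zeta\in\C^{n+1},\ k\ge0.
\]
By Weierstrass' theorem, $S[f]$ is the common zero set in $M$ of the $Q_k$, and the $Q_k$ are not all zero.

\begin{lemma}\label{L:1}
There are finitely many distinct real homogeneous polynomials $P_j$, irreducible over $\C$, which divide every $Q_k$, change sign on $M$ and satisfy
\[
S[f]=\bigcup_j\{x\in M:P_j(x)=0\}\cup V,
\]
with $V$ algebraic of dimension at most $n-2$. If $P$ is a product of distinct $P_j$, then in any chart the lowest homogeneous part of $P(1,x)$ divides a nonzero real homogeneous harmonic polynomial on $\R^n$.
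\end{lemma}

\begin{proof}
Decompose the real cone $\{\re Q_k=\im Q_k=0,\ k\ge0\}$ into irreducible algebraic sets, and keep those which meet $M$ in dimension $n-1$. The ideal of each of them is generated by an irreducible polynomial $P_j$ \cite[Theorem 4.5.1]{BCR}. This polynomial divides the $Q_k$, and so it is homogeneous. It has a regular zero in $M$. Hence it changes sign there and is irreducible over $\C$. The other components give $V$.

Let $\square=\partial_0^2+\kappa(\partial_1^2+\dots+\partial_n^2)$. Then $\square Q_k=k(k-1)Q_{k-2}$. So, for the least $k$ with $Q_k\ne0$, one of $\re Q_k$, $\im Q_k$ is a nonzero polynomial $H$ with $\square H=0$, and $P$ divides $H$. Write $H=\sum_{j\ge j_0}x_0^{k-j}H_j(x_1,\dots,x_n)$ with $H_{j_0}\neq0$. The terms of degree $j_0-2$ in $x_1,\dots,x_n$ of $\square H=0$ show that $H_{j_0}$ is harmonic. The lowest part of $P(1,x)$ divides it.
\end{proof}

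The stationary hypersurfaces are the complex projective zero sets of the $P_j$. Recall that a nonzero harmonic polynomial which vanishes on a hyperplane is odd with respect to it, and has no repeated real linear factor.

We use three facts about the analytic wave front set $WF_A$.

\smallskip
(A) \cite[Theorem 8.5.6]{Ho}. \emph{If a real $C^2$ function attains its maximum over $\supp f$ at $y$ and has differential $\xi\ne0$ there, then $(y,\xi)$ and $(y,-\xi)$ are in $WF_A(f)$.}

\smallskip
(B) \cite[Sections 6 and 7]{Sj}. \emph{Let $\varphi(w,z)$ be holomorphic near $(w_0,0)\in\C^n\times\C^n$. Assume that at this point}
\[
\varphi=0,\qquad\partial_z\varphi=-\xi\in\R^n\setminus\{0\},\qquad\im\partial_z^2\varphi>0,\qquad\det\partial_w\partial_z\varphi\ne0.
\]
\emph{Let $A$ be an elliptic classical analytic symbol, and $\chi$ a cut-off with small support which equals $1$ near $0$. If $\int e^{i\lambda\varphi(w,z)}A(w,z,\lambda)\chi(z)f(z)\,dz=O(e^{-c\lambda})$ as $\lambda\to+\infty$, for some $c>0$ and uniformly for $w$ near $w_0$, then $(0,\xi)\notin WF_A(f)$.}

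\smallskip
(C) \cite[Section 2]{Sj}. \emph{Let $\Psi(\theta,\alpha)$ be holomorphic near $\{\theta\in\R^d:|\theta|\le r\}\times\{0\}$, with $\Psi(\theta,0)=\frac i2\theta^2$. Then, for complex $\alpha$ near $0$,}
\[
\int_{|\theta|\le r}e^{i\lambda\Psi(\theta,\alpha)}\,d\theta=\lambda^{-d/2}A(\alpha,\lambda)e^{i\lambda\varphi(\alpha)}+O(e^{-c\lambda}),
\]
\emph{where $\varphi(\alpha)$ is the critical value of $\Psi(\cdot,\alpha)$ and $A$ is an elliptic classical analytic symbol.}
\smallskip

In the next lemma, the real case follows the scheme of \cite{FSU}.

\begin{lemma}\label{L:2}
Let $y\in K$ and let $\xi\in y^\perp$ be real and nonzero. Assume that some real $C^2$ function, with gradient $\xi$ or $-\xi$ at $y$, attains its maximum over $K$ at $y$. Let $\Gamma$ be a nonsingular piece of a complex conic hypersurface through $x=\xi+\tau y$, $\tau\in\C$, such that every $Q_k$ vanishes on $\Gamma$ and $y\notin T_x\Gamma$. Then $\tau$ is real. If moreover $\Gamma$ has a real equation, there is $y^*\in K$, $y^*\ne y$, such that $y^*-y$ is orthogonal to $T_x\Gamma$.
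\end{lemma}

\begin{proof}
After an isometry and a dilation of $x$, we may take $y=e_0$ and $\xi=\kappa e_n$. For $y'\in M$ write $y'=(1+q,z)$. Then $z$ is a system of coordinates near $y$, and $q=-\frac\kappa2|z|^2+O(|z|^4)$. By \eqref{E:strict}, $\kappa q<0$ on $M\setminus\{y\}$.

Near $x$, $\Gamma$ is a graph $\zeta(\eta)=(\sigma(\eta),\kappa\eta)$, where $\sigma$ is holomorphic near $e_n$ and $\sigma(e_n)=\tau$. Put
\[
\phi(y',\eta)=\la\zeta(\eta),y'-y\ra=\eta\cdot z+\sigma(\eta)q.
\]
Since the $Q_k$ vanish on $\Gamma$,
\begin{equation}\label{E:kill}
\int f(y')\,G(\phi(y',\eta))\,dy'=0\quad\text{for every entire function }G.
\end{equation}
By (A), both $(0,e_n)$ and $(0,-e_n)$ are in $WF_A(f)$.

Suppose that $\im\tau\ne0$. Choose the sign in $\varphi=\pm\phi$ so that
\[
\im\varphi(y',e_n)=|\im\tau|\,|q|.
\]
This is positive for $y'\ne y$. So \eqref{E:kill} gives $\int e^{i\lambda\varphi}\chi f\,dy'=O(e^{-c\lambda})$ for $\eta$ near $e_n$. At $z=0$, $\eta=e_n$ we have
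\[
\partial_z\varphi=\pm e_n,\qquad\im\partial_z^2\varphi=|\im\tau|\,I,\qquad\partial_\eta\partial_z\varphi=\pm I.
\]
Thus (B) contradicts (A), and $\tau$ is real.

Suppose now that $\sigma$ is real on real vectors and that there is no point $y^*$. Take $\eta=(\theta,1)$ with $\theta\in\R^{n-1}$, $|\theta|\le r$ and $r$ small. For $w=(w',w_n)\in\C^n$ near $0$, set
\[
\Psi=\phi+\tfrac i2(\phi-w_n)^2+\tfrac i2(\theta-w')^2,\qquad I(y',w,\lambda)=\int_{|\theta|\le r}e^{i\lambda\Psi}\,d\theta .
\]
By \eqref{E:kill}, $\int f(y')I(y',w,\lambda)\,dy'=0$.

Let $y'\in K\setminus\{y\}$ and $w=0$. Then $\im\Psi=\frac12(\phi^2+\theta^2)$ is positive, unless $\theta=0$ and $\phi=0$. In that case $v=\partial_\theta\phi\ne0$, because $T_x\Gamma$ is spanned by $x$ and the $\partial_{\theta_j}\zeta$, and $y'-y$ is not orthogonal to it. A small shift of the contour near $\theta=0$, in the direction $iv$, then makes $\im\Psi$ positive everywhere. By compactness, $I$ and its derivatives in $y'$ are $O(e^{-c\lambda})$ near the support of $(1-\chi)f$, for $w$ small.

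Near $y'=y$ we apply (C) with $\alpha=(w,z)$. The critical point is $\theta=w'+iz'$ to first order, where $z=(z',z_n)$. The critical value is
\[
\varphi(w,z)=z_n+w'\cdot z'-\tfrac{\kappa\tau}2z^2+\tfrac i2z'^2+\tfrac i2(z_n-w_n)^2+O(|(w,z)|^3).
\]
This phase satisfies the hypotheses of (B) with $\xi=-e_n$. Again (B) contradicts (A).
\end{proof}

For $b\in M$, let $\rho(b)=\max_{y\in K}d(b,y)$. When $0<\rho(b)$, and $\rho(b)<\pi$ on the sphere, let $F_b$ be the compact set of unit vectors at $b$ which point to the farthest points of $K$. The derivative of $\rho$ at $b$ in the direction $e$ is $\max_{\omega\in F_b}\left(-g(\omega,e)\right)$. Hence, unless $K$ is a point,
\begin{equation}\label{E:balance}
0\in\conv F_a .
\end{equation}
In $\Hy^n$ the function $\cosh\rho$ is strictly convex along geodesics, so $a$ is the only point with this property.

\begin{lemma}\label{L:3}
Let $B\subset S[f]$ be a nonsingular real analytic hypersurface, and let $b\in B$ be a point where $F_b$ is defined. Then $F_b$ is invariant under the reflection in $T_bB$.
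\end{lemma}

\begin{proof}
Let $y$ be a farthest point from $b$, and $\Gamma$ the complexification of the cone over $B$. If $y\in T_b\Gamma$, the reflection fixes $y$. Otherwise Lemma \ref{L:2}, with $x=b$, gives $y^*=y+t\nu\in K$, where $t\ne0$ and $\nu$ is the normal to $B$ at $b$. Since $\la y^*,y^*\ra=1$, the point $y^*$ is the mirror image of $y$.
\end{proof}

We now remove the transversality assumption from Lemma \ref{L:2}. This is where convexity enters.

\begin{lemma}\label{L:4}
Let $P$ be one of the $P_j$ and $\zeta\in\R^{n+1}$. Assume that $\la\zeta,\cdot\ra$ attains its maximum over $K$ at $y$. Then the polynomial $s\mapsto P(\zeta+\kappa sy)$ is either identically zero or has all its zeros in $(-\infty,0]$.
\end{lemma}

\begin{proof}
The function $\zeta\mapsto\max_K\la\zeta,\cdot\ra$ is convex. By Alexandrov's theorem \cite[Theorem 13.51]{RW}, for almost every $\zeta$ the maximizer $y=y(\zeta)$ is unique, and all the maximizers at nearby points satisfy
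\[
y(\zeta+v)=y+Dv+o(|v|).
\]
Here $D$ is symmetric for $\la\cdot,\cdot\ra$ and $\la Dv,v\ra\ge0$. Differentiating $\la y,y\ra=1$ gives $\la y,Dv\ra=0$. Thus $Dy=0$, and $\kappa D$ is a nonnegative symmetric operator on the Euclidean space $(y^\perp,g)$. Consequently,
\begin{equation}\label{E:invert}
I+\kappa sD\ \text{ is invertible on }\C^{n+1},\quad\text{when }s\notin(-\infty,0].
\end{equation}
We may also assume that $P(\zeta)\ne0$. Call a zero $s$ of $P(\zeta+\kappa sy(\zeta))$ \emph{bad} if $s\notin(-\infty,0]$.

We claim that for almost every $\zeta$ the bad zeros are simple. Split the cone $\{P=0\}$ into its regular part and finitely many complex manifolds of dimension at most $n-1$. A zero of multiplicity $k$ is a simple zero of the derivative of order $k-1$, so locally it is given by a holomorphic function of $(\zeta,y)$. Countably many such functions suffice. If the claim fails, there are therefore a set $E$ of positive outer measure, one holomorphic function $\mathcal T$ and one of the manifolds, $\Sigma$, such that for $\zeta\in E$
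\[
s(\zeta)=\mathcal T(\zeta,y(\zeta))\ \text{ is a multiple bad zero},\qquad x(\zeta)=\zeta+\kappa s(\zeta)y(\zeta)\in\Sigma .
\]
Differentiating $x(\zeta)$ at a point of density of $E$, we get
\[
(I+\kappa sD)v+\kappa\,ds(v)\,y\in T_x\Sigma,\quad\text{for all }v\in\R^{n+1}.
\]
By \eqref{E:invert}, $T_x\Sigma+\C y=\C^{n+1}$. So $\Sigma$ is the regular part and $y\notin T_x\Sigma$. This says that the zero is simple, and the claim follows.

Next, let $s$ be a simple bad zero, and put $x=\zeta+\kappa sy$ and $\xi=\zeta-\la\zeta,y\ra y$. If $\xi=0$, then $\zeta=-\kappa sy$ with $s>0$, and \eqref{E:strict} forces $K=\{y\}$. Such $\zeta$ form a null set. If $\xi\ne0$, Lemma \ref{L:2} shows that $s$ is real, so $s>0$. It also gives $y^*\in K\setminus\{y\}$ with $\la x,y^*\ra=\la x,y\ra$, because $x\in T_x\Gamma$. But by \eqref{E:strict}, $y$ is the only maximizer of $\la x,\cdot\ra$ over $K$. Hence, for almost every $\zeta$ there are no bad zeros.

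Finally, let $\zeta$ and $y$ be as in the statement, and $\e>0$. Then $y$ is the only maximizer for $\zeta+\kappa\e y$. Approximate this vector by vectors without bad zeros; their maximizers converge to $y$. Hurwitz's theorem gives the conclusion for $\zeta+\kappa\e y$, and again in the limit $\e\to0^+$.
\end{proof}

\section{Proof of Theorems \ref{T:4}, \ref{T:1} and \ref{T:2}}\label{S:3}

\begin{proof}[Proof of Theorem \ref{T:4}]
Let $P$, of degree $m$, be the equation of $Z$. A farthest point from $b$ maximizes $\la-\kappa b,\cdot\ra$. By Lemma \ref{L:4}, $P(b-sy)$ is either identically zero or vanishes only for $s\le0$. The points $b-sy$ with $s\le0$, together with $y$, form the segment $[b,y]$ in projective space. This proves (i).

If $K=\{a\}$, apply Lemma \ref{L:4} to $\zeta$ and to $-\zeta$, with $P(\zeta)\ne0$. It follows that $P(\zeta+sa)$ has no zeros, and so does not depend on $s$. Thus $Z$ is a cone with vertex $a$, and (ii) and (iii) hold. From now on, $K$ is not a point.

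Work in the chart centered at $a$ and write
\[
p(x)=P(1,x)=p_\mu(x)+p_{\mu+1}(x)+\dots+p_m(x),
\]
with $p_j$ homogeneous of degree $j$ and $p_\mu\ne0$. The farthest points from $a$ are the points $r\omega$, with $\omega\in F=F_a$ and a fixed $r>0$.

Suppose that (ii) or (iii) fails. In both cases $Z$ contains no real line through $0$. Also, $Z$ consists near $0$ of $\mu\ge0$ nonsingular real branches with distinct tangent hyperplanes, so $p_\mu$ is a nonzero constant times a product of $\mu$ distinct real linear forms. Moreover $\mu<m$, because otherwise $Z$ would be a cone and would contain real lines through $0$.

We show first that
\begin{equation}\label{E:nondeg}
p_\mu(\omega)\ne0,\quad\text{when }\omega\in F.
\end{equation}
Assume that $p_\mu(\omega)=0$, and choose a small $\eta>0$ with $p(-\eta\omega)\ne0$. Since $p_\mu$ takes both signs in every neighborhood of $-\omega$, there are points $x_j\to0$ with
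\[
x_j/|x_j|\to-\omega\qquad\text{and}\qquad p(x_j)\,p(-\eta\omega)<0.
\]
Let $y^j=(y^j_0,z^j)\in K$ be a farthest point from $x_j$, and let $y=(y_0,z)\in K$ be the point represented by $r\omega$. Then
\[
-\kappa y_0^j-x_j\cdot z^j\ge-\kappa y_0-x_j\cdot z\qquad\text{and}\qquad-\kappa y^j_0\le-\kappa y_0 .
\]
So every limit point $(y_0^\infty,z^\infty)$ of the $y^j$ is farthest from $a$ and satisfies $\omega\cdot z^\infty\ge\omega\cdot z=|z|=|z^\infty|$. Hence $y^j\to y$. The half-line which starts at $x_j$ and points away from $y^j$ therefore contains points converging to $-\eta\omega$. For large $j$, $p$ changes sign on it, and this contradicts (i).

By (i), for $\omega\in F$ the polynomial $p(t\omega)$ has $m$ zeros, all in $[0,r]$. By \eqref{E:nondeg}, exactly $\mu$ of them are at $0$. If $t_1,\dots,t_{m-\mu}$ are the others,
\begin{equation}\label{E:sign}
\frac{p_{\mu+1}(\omega)}{p_\mu(\omega)}=-\sum_{j=1}^{m-\mu}\frac1{t_j}<0,\quad\text{when }\omega\in F.
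\end{equation}

Let $W$ be the group generated by the reflections in the $\mu$ tangent hyperplanes; it is trivial when $\mu=0$. By Lemma \ref{L:1}, $p_\mu$ divides a harmonic polynomial $h\ne0$, and $h$ is odd under each generator. So $W$ permutes the finitely many hyperplanes contained in $h^{-1}(0)$. It follows that the unit normals of the generators have finite orbits, and that $W$ is finite. By Lemma \ref{L:3}, $F$ is invariant under $W$. Set
\[
L(x)=\sum_{w\in W}\frac{p_{\mu+1}(wx)}{p_\mu(wx)} .
\]
This rational function is $W$-invariant and has at most simple poles, along mirrors of $W$. Near a generic point of such a mirror $\{l=0\}$, the function $lL$ is regular and odd under the reflection. So it vanishes on the mirror, and there is no pole. Hence $L$ is a polynomial. Being homogeneous of degree one, it is a linear form.

By \eqref{E:sign} and the invariance of $F$, we have $L<0$ on $F$. This contradicts \eqref{E:balance}.
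\end{proof}

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2}]
Let $n=2$ and let $Z$ be a stationary curve, with equation $P$. It passes through $a$. By Lemma \ref{L:1}, the lowest part of $P$ at $a$ divides some $\re\left(c(x_1+ix_2)^k\right)$, so it is a product of distinct real linear forms. By Hensel's lemma, $Z$ is near $a$ a union of nonsingular real branches with distinct tangents. Theorem \ref{T:4} (iii) shows that $Z$ contains a line through $a$. Being irreducible, it is that line.

Thus $S[f]=\Sigma\cup V$, where $\Sigma$ is a finite union of geodesics through $a$ and $V$, being algebraic of dimension zero, is finite.

Suppose that $\{x_2=0\}$ is one of these geodesics. Then $f$ annihilates all the polynomials in $y_0,y_1$. Since $y_2^2$ is such a polynomial on $M$, $f$ annihilates all the polynomials which are even in $y_2$. So $f$ is odd. Hence $\Sigma$ is invariant under the reflection in each of its geodesics, and it is a Coxeter system unless it is empty.

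It remains to prove the converse in Theorem \ref{T:1}. Let $\mathcal R$ be the convolution algebra of radial functions in $C_0^\infty(\Hy^2)$. Convolution with $\alpha\in\mathcal R$ commutes with isometries, and it multiplies the Fourier transform by the spherical transform of $\alpha$, which is entire \cite{He}. So $\mathcal R$ is commutative and has no zero divisors, and $u*\alpha\ne0$ whenever $u\in C_0^\infty(\Hy^2)$ and $\alpha$ are nonzero. For $x\in\Hy^2$, let $M_xu\in\mathcal R$ be given by the circular means of $u$ about $x$. Then $M_x(u*\alpha)=(M_xu)*\alpha$.

Let the Coxeter system be $\{\sin N\theta=0\}$ in polar coordinates $(r,\theta)$, and let the finite set be $\{x_1,\dots,x_k\}$. Take $u_j=\chi(r)\sin(jN\theta)$, for $1\le j\le k+1$, with $0\ne\chi\in C_0^\infty(0,+\infty)$. The $k$ equations
\[
\sum_{j=1}^{k+1}(M_{x_i}u_j)*\alpha_j=0,\qquad1\le i\le k,
\]
have a nonzero solution in $\mathcal R^{k+1}$. Put $f=\sum_ju_j*\alpha_j$. The $j$-th term has the form $\chi_j(r)\sin(jN\theta)$, and $\chi_j\ne0$ when $\alpha_j\ne0$. So $f\ne0$. It is odd with respect to each geodesic of the system, and $M_{x_i}f=0$ for all $i$. Hence $S[f]$ contains both sets.
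\end{proof}

\section{Proof of Theorem \ref{T:3}}\label{S:4}

We use the following classical facts about an irreducible surface $Z$ of degree at least two in complex projective space (see for instance \cite{Ko}). The lines in $Z$ form an algebraic set of dimension at most one. If $Z$ is a nonsingular quadric, they form two disjoint families, and each point of $Z$ lies on one line of each family. In all other cases, the points of $Z$ which lie on more than one line are contained in a curve.

\begin{proof}
It suffices to show that each stationary surface $Z$ is a cone with vertex $a$. Indeed, the product of the $P_j$ is then homogeneous in the chart centered at $a$, and it divides a harmonic polynomial by Lemma \ref{L:1}. The cases in which $K$ is a point or $Z$ is a plane are covered by Section \ref{S:3}. So assume that $K$ is not a point and that the equation $P$ of $Z$ has degree at least two.

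Let $\widehat K$ be the convex hull of $K$. Each $b\in M\setminus\widehat K$ has a unique nearest point $y(b)\in\widehat K$, which depends continuously on $b$. By hypothesis, $y(b)\in K$. Call the lines through $b$ and $y(b)$ \emph{normal lines}. They are the lines orthogonal to a supporting plane of $\widehat K$ at a point of contact, so they form a compact set.

If $P(b)=0$, the normal line through $b$ lies in $Z$. To see this, take $b'$ on that line beyond $b$, so that $y(b')=y(b)$, and apply Lemma \ref{L:4} with $\zeta=\kappa b'$. The point $b$ gives a positive zero of $s\mapsto P(b'+sy(b))$, so this polynomial vanishes identically.

Now $P$ takes both signs on $M$. By Theorem \ref{T:4} (i), its sign at a point persists along the half-line pointing away from a farthest point. So $P$ takes both signs on the connected set $M\setminus\widehat K$, and its zero set there has dimension two. Hence $Z$ contains infinitely many normal lines.

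Choose an irreducible curve $\mathcal L$ of lines in $Z$ which contains infinitely many normal lines. It is defined over $\R$. The real points of its normalization form finitely many circles, and one of them, $\Theta$, carries infinitely many normal lines. Write $\ell_\theta$, $\theta\in\Theta$, for the corresponding analytic family of real lines.

We claim that every $\ell_\theta$ is normal. The set of such $\theta$ is closed and nonempty. Let $\ell_{\theta_0}$ be the normal line through $b\in M\setminus\widehat K$. For $\theta$ near $\theta_0$, each point of $\ell_\theta$ close to $b$ lies on a normal line, which is contained in $Z$ and is close to $\ell_{\theta_0}$. If $Z$ is a nonsingular quadric, this line is in the family of $\ell_{\theta_0}$, so it is $\ell_\theta$. Otherwise, for all but finitely many $\theta$, a generic point of $\ell_\theta$ lies on no other line of $Z$, and we reach the same conclusion. So the set is also open, and the claim follows. In particular, every $\ell_\theta$ meets $\widehat K$.

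\smallskip
\emph{Case 1: the lines $\ell_\theta$ have a common point $c\in M$.} Then $Z$ is a cone with vertex $c$, and we must show that $c=a$. Take $c=e_0$ and write $\zeta=(\zeta_0,\zeta')$ and $y=(y_0,z)$. The polynomial $P$ depends only on $\zeta'$. Expanding $Q_k$ in powers of $\zeta_0$, we find that
\[
\int f(y)\,y_0^i\,(\zeta'\cdot z)^j\,dy=0,\quad\text{when }P(\zeta')=0\text{ and }i,j\ge0 .
\]
The same then holds with any smooth function of $y_0$ in place of $y_0^i$. For $\chi$ smooth and supported close to $\cosh\rho(c)>1$, define a distribution on $\Sp^2$ by
\[
\int f_\chi\,\psi=\int f(y)\,\chi(y_0)\,\psi(z/|z|)\,dy .
\]
Since $|z|$ is a function of $y_0$, the set $S[f_\chi]$ contains the curve $\{P=0\}\cap\Sp^2$. As $K$ has points at distance $\rho(c)$ from $c$, we can choose $\chi$, with arbitrarily small support, so that $f_\chi\ne0$.

If $c\ne a$, then $0\notin\conv F_c$. So $F_c$ lies in an open hemisphere, and so does the support of $f_\chi$. Theorem \ref{T:2} then forces $P$ to be linear, which it is not. Hence $c=a$.

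\smallskip
\emph{Case 2: the lines $\ell_\theta$ have no common point in $M$.} We show that this is impossible.

First, the lines sweep out an immersed surface in $M$. Let $b\in\ell_{\theta_0}\cap M$. Take a chart centered at $b$ in which $\ell_{\theta_0}$ is the third axis, and a local parameter with $\theta_0=0$. Then
\[
\ell_\theta=\{(u(\theta)+tv(\theta),t)\},
\]
where $u$ and $v$ are analytic with values in $\R^2$, $u(0)=v(0)=0$ and $u\not\equiv0$. Let $k$ be the order of $u$ at $0$. After a rotation, $u_1$ has order $k$ and $u_2$ has larger order.

For small complex $(x_1,t)$, the equation $u_1(\theta)+tv_1(\theta)=x_1$ has $k$ small roots $\theta_1,\dots,\theta_k$, and $|\theta_i|^k=O(|x_1|+|t|)$. The numbers $X_i=u_2(\theta_i)+tv_2(\theta_i)$ are therefore $o(|x_1|+|t|)$. They are distinct for generic $(x_1,t)$, because a generic point of $Z$ lies on only one line of $\mathcal L$. So $\prod_i(x_2-X_i)$ is a reduced holomorphic germ which vanishes only on $Z$, and it divides $P(1,x_1,x_2,t)$. Its lowest homogeneous part is $x_2^k$. By Lemma \ref{L:1}, $x_2^k$ divides a nonzero harmonic polynomial. Hence $k=1$, and $(\theta,t)$ are coordinates on a nonsingular analytic surface $B\subset S[f]$ through $b$.

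Next, set
\[
\beta(\theta)=\min\{\rho(x):x\in\ell_\theta\cap M\}.
\]
The minimizer is unique by strict convexity, and it stays in a compact set because $\ell_\theta$ meets $\widehat K$. So both it and $\beta$ depend continuously on $\theta$. Let $\beta$ attain its maximum over $\Theta$ at $\theta_0$. Let $b$ be the minimizer on $\ell_{\theta_0}$, and take $B$ and the coordinates $(\theta,t)$ as above.

Suppose that $b\ne a$. Then $0\notin\conv F_b$, so there is a vector $e$ with $g(\omega,e)<0$ for all $\omega\in F_b$. By Lemma \ref{L:3}, we may average $e$ with its mirror image and assume that $e\in T_bB$. It is not tangent to $\ell_{\theta_0}$, because $\rho$ decreases in the direction $-e$. So $e=(e_1,e_2)$ in the coordinates $(\theta,t)$, with $e_1\ne0$.

The sets $F_x$ depend upper semicontinuously on $x$. Hence there is $\delta>0$ such that, for small $t$ and small $s>0$,
\[
\rho(se_1,\,t+se_2)\ge\rho(0,t)+\delta s\ge\beta(\theta_0)+\delta s .
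\]
The minimizers on nearby lines are close to $b$, so $\beta$ takes values larger than $\beta(\theta_0)$. This contradiction shows that $b=a$.

Thus $\beta(\theta)\le\rho(a)$ for every $\theta$. Since $a$ is the only minimizer of $\rho$, every $\ell_\theta$ passes through $a$. This is contrary to the assumption of Case 2.
\end{proof}

\begin{remark}\label{R:1}
For $n\ge3$ and an arbitrary support, we do not know whether the stationary hypersurfaces are cones with vertex $a$. Inequality \eqref{E:sign} holds in every dimension, at each $\omega\in F_a$ with $p_\mu(\omega)\ne0$, whenever $Z$ is not such a cone. What is missing is a substitute for the average over $W$ when the tangent cone at $a$ is curved, together with a treatment of the directions of $F_a$ which lie in that cone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} M. Agranovsky, \emph{Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\R^3$}. arXiv:1504.01250.

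\bibitem{ABK} M. Agranovsky, C. Berenstein, P. Kuchment, \emph{Approximation by spherical waves in $L^p$-spaces}. J. Geom. Anal. {\bf 6} (1996) 365--383.

\bibitem{AQ1} M. Agranovsky, E. T. Quinto, \emph{Injectivity sets for the Radon transform over circles and complete systems of radial functions}. J. Funct. Anal. {\bf 139} (1996) 383--414.

\bibitem{AQ2} M. Agranovsky, E. T. Quinto, \emph{Geometry of stationary sets for the wave equation in $\R^n$: the case of finitely supported initial data}. Duke Math. J. {\bf 107} (2001) 57--84.

\bibitem{AK} G. Ambartsoumian, P. Kuchment, \emph{On the injectivity of the circular Radon transform}. Inverse Problems {\bf 21} (2005) 473--485.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}. Springer (1998).

\bibitem{BQ} J. Boman, E. T. Quinto, \emph{Support theorems for real-analytic Radon transforms}. Duke Math. J. {\bf 55} (1987) 943--948.

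\bibitem{BR} J. Bourgain, Z. Rudnick, \emph{On the nodal sets of toral eigenfunctions}. Invent. Math. {\bf 185} (2011) 199--237.

\bibitem{FSU} B. Frigyik, P. Stefanov, G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}. J. Geom. Anal. {\bf 18} (2008) 89--108.

\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}. Academic Press (1984).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}. Second edition, Springer (1990).

\bibitem{Ko} J. Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}. Adv. Math. {\bf 271} (2015) 30--61.

\bibitem{KK} P. Kuchment, L. Kunyansky, \emph{Mathematics of thermoacoustic tomography}. European J. Appl. Math. {\bf 19} (2008) 191--224.

\bibitem{LP} V. Ya. Lin, A. Pinkus, \emph{Approximation of multivariate functions}. Advances in Computational Mathematics (New Delhi, 1993), World Scientific (1994).

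\bibitem{Ng} L. V. Nguyen, \emph{Range description for a spherical mean transform on spaces of constant curvatures}. arXiv:1107.1746.

\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, \emph{Variational Analysis}. Springer (1998).

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}. Ast\'erisque {\bf 95} (1982) 1--166.

\end{thebibliography}
\end{document}
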